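\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{definition}[equation]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title[Involutory automorphisms with abelian centralizer]{Periodic groups with an involutory automorphism whose fixed points commute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a periodic group is locally finite if it has an automorphism of
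order $2$ whose fixed points form an abelian group without involutions. This
extends a theorem of Kov\'acs and Wall from finite groups to all periodic
groups. The residually finite case was known, by way of Zelmanov's theorem on
Lie algebras. The special case in which the automorphism is the square of a
fixed-point-free automorphism is Problem 12.100 of the Kourovka Notebook. Our
proof is elementary and uses only square roots and the geometry of involutions.
It also shows that a connected group of finite Morley rank without involutions
is solvable if it has a definable involutory automorphism with abelian
centralizer.
\end{abstract}
\maketitle

Two involutions in a periodic group generate a finite subgroup. For this reason
the centralizer of an involution can carry information about the whole group
even when no finiteness condition is available. The basic result is Shunkov's
theorem \cite{Shunkov}: a periodic group containing an involution with finite
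centralizer is locally finite. Some condition on the centralizer is needed, since
the infinite free Burnside groups of odd exponent have automorphisms of order $2$.

Among infinite centralizers, the abelian ones are the first to consider. For
finite groups the answer was found in 1966 by Kov\'acs and Wall
\cite{KovacsWall}: if a group of odd order has an involutory automorphism with
abelian fixed point subgroup, then its derived subgroup is nilpotent. This passes
at once to locally finite groups. For periodic groups the problem is of Burnside
type, namely whether the hypothesis forces local finiteness. We show that it does.

\begin{main}\label{T:main}
Let $N$ be a periodic group and let $\theta$ be an automorphism of $N$ of order
$2$. Assume that $C_N(\theta)$ is abelian and contains no involution. Then $N$ is
locally finite, and its derived subgroup is locally nilpotent.
\end{main}
\begin{proof}
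The group $N$ has no involutions by Lemma~\ref{L:odd}. If it is not locally
finite, then Lemma~\ref{L:reduction}(a) produces a periodic group satisfying
Hypothesis~\ref{H:prime}. There is no such group, by
Proposition~\ref{P:periodic}. Hence every finite subset of $N'$ lies in $H'$ for
some finite $\theta$-invariant subgroup $H$, and $H'$ is nilpotent by the theorem
of Kov\'acs and Wall.
\end{proof}

The closest earlier result is due to Shumyatsky \cite{Shumyatsky1998}; see also
\cite[\S5]{ShumyatskySurvey}. It gives local finiteness for a \emph{residually
finite} periodic group without involutions on which a finite $2$-group acts with
solvable centralizer. Its proof applies Zelmanov's theorem to an associated Lie
algebra, and so it cannot reach groups without finite quotients. Without residual
finiteness, a special case of Theorem~\ref{T:main} was posed by Shumyatsky as
Problem 12.100 of the Kourovka Notebook \cite{Kourovka}: is a periodic group with
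a fixed-point-free automorphism of order $4$ locally finite? Sozutov
\cite{Sozutov} proved this for groups with no infinite elementary abelian subgroup
invariant under the square of the automorphism.

\begin{maincor}\label{C:four}
A periodic group $N$ is locally finite if it has a group of automorphisms $B$ of
order $4$ with $C_N(B)=1$.
\end{maincor}
\begin{proof}
Let $\theta$ be an involution of $B$. Then $B/\gen{\theta}$ acts on $C_N(\theta)$
without nontrivial fixed points. By Lemma~\ref{L:odd}, $C_N(\theta)$ is abelian
and has no involution, so Theorem~\ref{T:main} applies.
\end{proof}

The noncyclic case of Corollary~\ref{C:four} is the subject of
\cite{Shumyatsky1987}. In the cyclic case $N$ is then center-by-metabelian, by
the work of Kov\'acs \cite{Kovacs}. No such law holds in Theorem~\ref{T:main}. For
an odd prime $p$, conjugation by $\operatorname{diag}(1,-1)$ has abelian
centralizer in the kernel of $SL_2(\Z/p^n)\to SL_2(\Z/p)$, and the restricted
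direct product of these kernels over all $n$ is periodic but not solvable. We use
the absence of involutions in $C_N(\theta)$ throughout, to extract square roots,
and we do not treat abelian centralizers containing involutions. For results in
that direction, see Suchkov \cite{Suchkov}.

The proof runs as follows. A counterexample can be chosen so that no two
nontrivial $\theta$-invariant normal subgroups commute. Let $C$ be the subgroup
fixed by $\theta$ and let $P$ be the set of elements inverted by $\theta$. In
Section~\ref{S:centralizer} we show that $C$ acts freely on $P-\{1\}$. In
Section~\ref{S:affine} we define affine maps of $P$ and prove a rigidity theorem
for them. In Section~\ref{S:translations} we construct enough affine maps to make
a subset $M$ of $P$ into a $\Z[C]$-module, on which certain operators $1-e$, with
$e\in C$, are injective but far from surjective. For elements $e$ of finite order
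this is impossible.

The midpoint operation on which we rely goes back to Glauberman
\cite{Glauberman}. Treating involutions as points is the method of Bachmann
\cite{Bachmann}, and treating centralizers of products of two involutions as lines
is familiar from \cite[\S11.4]{BorovikNesin} and from Clausen and Tent
\cite{ClausenTent}. Our pairing $\omega$ records the precession maps of the K-loop
on $P$ \cite{Kiechle}, and our operation $*$ is a two-variable version of
Hjelmslev's half-rotations.

Periodicity is used in only a few places, and at each of them a rank argument can
be used instead. This gives a second theorem.

\begin{main}\label{T:morley}
Let $N$ be a connected group of finite Morley rank without involutions, and let
$\theta$ be a definable automorphism of $N$ of order $2$. If $C_N(\theta)$ is
abelian, then $N$ is solvable.
\end{main}

By \cite{BBC}, the groups $N$ in Theorem~\ref{T:morley} are the connected groups
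of degenerate type, for which no analogue of the Feit--Thompson theorem is known.
The case of a finite centralizer is classical \cite{BorovikNesin}. For involutory
automorphisms of full Frobenius groups, see \cite[\S3]{Wagner}.
Theorem~\ref{T:morley} follows from Lemma~\ref{L:reduction}(b) and
Proposition~\ref{P:morley}.

\subsection*{Notation}
Conjugation is written in the exponent: $x^g=g^{-1}xg$ and $x^{-g}=(x^{-1})^g$.
All other maps are written on the left. A group is \emph{uniquely $2$-divisible}
if squaring is a bijection on it, and $g^{1/2}$ then denotes the square root of
$g$. Given a group $N$ and an automorphism $\theta$ with $\theta^2=1$, we use the
following notation.
\begin{itemize}
\item $G=N\rtimes\gen{t}$, where $t$ has order $2$ and induces $\theta$ on $N$.
\item $C=C_N(t)$ and $P=\{x\in N\mid x^t=x^{-1}\}$.
\item $I$ is the set of involutions in $G-N$.
\end{itemize}

\section{Preliminary results}\label{S:prelim}

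\subsection{Midpoints}
In this subsection $N$ is uniquely $2$-divisible. Square roots then commute with
automorphisms and antiautomorphisms of $N$. In particular, centralizers in $N$ are
closed under square roots, and $g$ and $g^2$ have the same centralizer in $G$ for
each $g\in N$.

The \emph{midpoint} of $u,v\in N$ is
\[
u\circ v=u(u^{-1}v)^{1/2}.
\]
It is the unique $m\in N$ such that $mu^{-1}m=v$. Group multiplication is always
performed before $\circ$. From this description, $\circ$ is commutative, it is
preserved by automorphisms and antiautomorphisms, and $v$ is determined by $u$ and
$u\circ v$. Moreover
\[
a(u\circ v)b=aub\circ avb \qquad\text{and}\qquad v\circ v^{-1}=1
\]
for $a,b\in N$. The set $P$ is the fixed set of the antiautomorphism $g\mapsto
g^{-t}$. It is therefore closed under powers, square roots and $\circ$. It is also
invariant under conjugation by $C\gen{t}$, and $xPx=P$ for $x\in P$.

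\begin{lemma}\label{L:basic}
Put $\zeta(g)=g\circ g^t$ for $g\in N$.
\begin{enumerate}
\item $\zeta(g)$ is the unique element $c\in C$ with $g\in cP=Pc$. We have
$\zeta(cgd)=c\,\zeta(g)\,d$ for $c,d\in C$, and $\zeta(g^{-t})=\zeta(g)^{-1}$.
\item $I=tP=t^N$, and any two members of $I$ are interchanged by a member of $I$.
\item Each element of $G-N$ has the form $hs$ with $s\in I$ and $h\in C_N(s)$.
\item If $L\leq N$ is $t$-invariant, is closed under square roots, and meets $C$
trivially, then $L\subseteq P$ and $L$ is abelian.
\item If $K$ is a $t$-invariant normal subgroup of $N$ and $N/K$ has no
involution, then $C_{N/K}(t)=CK/K$.
\item For $a,b\in N$, the map $u\mapsto u\circ aub$ is a permutation of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The element $m=g\circ g^t$ is fixed by $t$, and $mg^{-1}m=g^t$ says that
$m^{-1}g\in P$. Conversely, if $g=cx$ with $c\in C$ and $x\in P$, then
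$\zeta(g)=cx\circ cx^{-1}=c$. This gives (a). Part (d) follows, since
$\zeta(L)\subseteq L\cap C$. If $cxK$ is fixed by $t$, then $x^2\in K$, and this
gives (e).

For $x\in N$, the element $tx$ is an involution precisely when $x\in P$, and then
$tx=t^{x^{1/2}}$. If $r,s\in I$, then $r(rs)^{1/2}$ is an involution conjugating
$r$ to $s$. So (b) holds. If $g\in G-N$, let $h\in N$ be the square root of $g^2$.
Then $g$ centralizes $h$, so $s=h^{-1}g$ is an involution, and (c) holds.

Finally, $m=u\circ aub$ if and only if $u^{-1}(mb^{-1})u^{-1}=m^{-1}a$. For given
$m$ this equation has the unique solution $u^{-1}=bm^{-1}\circ m^{-1}a$, proving
(f).
\end{proof}

\subsection{Angles}
Suppose now that $N$ is uniquely $2$-divisible and that $C$ is abelian. Then
$C_G(t)=C\times\gen{t}$ is abelian. So for each $s=t^g\in I$ there is a
well-defined isomorphism
\[
\rho_s\colon C\to C_N(s),\qquad \rho_s(c)=c^g.
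\]
We also set $\zeta_s(u)=u\circ u^s\in C_N(s)$ for $u\in N$, so that
$\zeta_t=\zeta$.

By Lemma~\ref{L:basic}(b,c), each $g\in G-N$ is conjugate to $ct$ for some $c\in
C$. The element $c$ is unique. Indeed, if $(ct)^h=c't$, then squaring shows that
$c^h=c'$; hence $h\in C_G(t)$ and $c=c'$. We call $c$ the \emph{angle} of $g$ and
denote it by $\alpha(g)$. Thus $\alpha$ is a class function on $G-N$, and
$\alpha(g^{-1})=\alpha(g)^{-1}$.

The commutativity of $C$ enters the later calculations mainly through the next
lemma.

\begin{lemma}\label{L:angle}
Let $u,v\in N$, $s\in I$ and $e\in C$. Then $\zeta_s(u\circ v)=\rho_s(e)$ if and
only if
\[
\alpha\bigl(\rho_s(e)^{-1}us\bigr)\,\alpha\bigl(\rho_s(e)^{-1}vs\bigr)=1.
\]
In particular, $\zeta(u\circ v^d)=\zeta(u\circ v)$ for all $d\in C\gen{t}$.
\end{lemma}
\begin{proof}
After conjugating, we may take $s=t$. After replacing $u$ and $v$ by $e^{-1}u$ and
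$e^{-1}v$, we may take $e=1$. Since $u^{-1}t$ is conjugate to $(ut)^{-1}$, we must
show that $u\circ v\in P$ if and only if $\alpha(u^{-1}t)=\alpha(vt)$. Note that
\[
(xgx)t=x(gt)x^{-1}\qquad\text{for $x\in P$ and $g\in N$.}
\]
If $m=u\circ v$ lies in $P$, then $v=mu^{-1}m$, and so the two angles agree.

Conversely, suppose that both angles equal $c$. As $G=P\,C_G(t)$, there are
$x,y\in P$ with $u^{-1}=xcx$ and $v=ycy$. Put $m=x^{-2}\circ y^2\in P$ and
$b=y^{-1}mx$. The equation $mx^2m=y^2$ says that $b^t=b$, so $b\in C$. We have
$mx=yb$, and applying $g\mapsto g^{-t}$ gives $xm=b^{-1}y$. Therefore
\[
mu^{-1}m=ybcb^{-1}y=ycy=v,
\]
and $u\circ v=m\in P$.

The last statement follows because $e^{-1}v^dt=(e^{-1}vt)^d$ for every $e\in C$.
\end{proof}

\subsection{Periodic groups and groups of finite Morley rank}
In a periodic group without involutions every element has odd order. Such a group
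is uniquely $2$-divisible, as are all of its sections.

\begin{lemma}\label{L:odd}
Let $N$ be periodic, and let $\theta$ be an automorphism of $N$ with $\theta^2=1$.
If $C$ has no involution, then neither has $N$. If $C=1$, then $N$ is abelian.
\end{lemma}
\begin{proof}
Suppose that $s\in N$ is an involution. Since $st\notin N$, the element $st$ has
even order, and the involution $z$ in $\gen{st}$ commutes with $s$ and $t$. As $C$
has no involution, $z\notin N$. So $zt$ is an element of $C$ with square $1$, and
$z=t$. But then $s\in C$, a contradiction. The second statement now follows from
Lemma~\ref{L:basic}(d).
\end{proof}

We use the following standard facts about a group of finite Morley rank, all of
which can be found in \cite{BorovikNesin}. If the group has no involutions, then
its definable sections are uniquely $2$-divisible. The centralizer of any subset
is definable. The solvable radical is definable and solvable. An injective
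definable endomorphism of a definable subgroup is surjective. Morley rank and
degree are preserved by definable bijections, and degree is multiplicative on
Cartesian products. A connected group has degree $1$ and centralizes its finite
normal subgroups.

\section{Intersections of involution centralizers}\label{S:centralizer}

A counterexample to either theorem leads to the following situation.

\begin{hypothesis}\label{H:prime}
The group $N$ is nontrivial and uniquely $2$-divisible, $\theta$ is an
automorphism of $N$ with $\theta^2=1$, and $C$ is abelian. Moreover $C_N(K)=1$ for
every nontrivial $\theta$-invariant normal subgroup $K$ of $N$.
\end{hypothesis}

\begin{lemma}\label{L:reduction}
Let $N_0$ be a group without involutions, and let $\theta$ be an automorphism of
$N_0$ such that $\theta^2=1$ and $C_{N_0}(\theta)$ is abelian.
\begin{enumerate}
\item If $N_0$ is periodic but not locally finite, then some section of $N_0$
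satisfies Hypothesis~\ref{H:prime}.
\item If $N_0$ is connected of finite Morley rank and is not solvable, and $\theta$
is definable, then some definable connected section of $N_0$ satisfies
Hypothesis~\ref{H:prime}.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{L:basic}(e), $\theta$ has abelian centralizer in each of the
sections used below.

In (a), choose an infinite finitely generated $\theta$-invariant subgroup $H$.
Subgroups of finite index in $H$ are finitely generated. So by Zorn's lemma there
is a maximal $\theta$-invariant normal subgroup $H_0$ of infinite index in $H$.
Put $N=H/H_0$. Every nontrivial $\theta$-invariant normal subgroup $K$ of $N$ has
finite index. If $C_N(K)\neq1$, then $K\cap C_N(K)$ is an abelian subgroup of
finite index. It is finitely generated and periodic, hence finite, which is
impossible because $N$ is infinite.

In (b), choose a nonsolvable $\theta$-invariant definable connected section $N$ of
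least rank. Factoring out the solvable radical, we may assume that the radical is
trivial. Let $K$ be a nontrivial $\theta$-invariant normal subgroup. Then
$D=C_N(K)$ is a definable $\theta$-invariant normal subgroup, and it is proper
since $Z(N)=1$. By minimality $D^\circ$ is solvable, and hence trivial. So $D$ is
finite, and $D\leq Z(N)=1$.
\end{proof}

\emph{From now on we assume Hypothesis~\ref{H:prime}.} Then $Z(N)=1$, so $C\neq1$
and $P\neq\{1\}$. The subgroup $\gen{P}=\gen{rs\mid r,s\in I}$ is normal in $G$.
Hence
\begin{equation}\label{E:CP}
C_N(P)=1.
\end{equation}

For $r,s\in I$, define a map $f_{rs}\colon C\to C$ by
\[
\zeta_s(\rho_r(c))=\rho_s(f_{rs}(c)).
\]
It depends only on the $G$-orbit of the pair $(r,s)$. In particular
$f_{rs}=f_{sr}$, by Lemma~\ref{L:basic}(b).

\begin{lemma}\label{L:commute}
Any two of the maps $f_{rs}$ commute.
\end{lemma}
\begin{proof}
Since $G$ is transitive on $I$, it is enough to consider $f_{rs}$ and $f_{sw}$ for
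$r,s,w\in I$. Fix $c,e\in C$, and for $a,b\in I$ put
\[
\Theta(a,b)=\alpha\bigl(\rho_a(e)^{-1}\rho_b(c)\,a\bigr).
\]
This function is constant on $G$-orbits of pairs, so it is symmetric. We have
\[
\rho_w\bigl(f_{sw}f_{rs}(c)\bigr)=\zeta_w\bigl(\zeta_s(\rho_r(c))\bigr)
=\zeta_w\bigl(\rho_r(c)\circ\rho_{r^s}(c)\bigr).
\]
By Lemma~\ref{L:angle}, therefore,
\[
f_{sw}f_{rs}(c)=e\iff\Theta(w,r)\,\Theta(w,r^s)=1.
\]
Interchanging the roles of $r$ and $w$, we get
\[
f_{sr}f_{ws}(c)=e\iff\Theta(r,w)\,\Theta(r,w^s)=1.
\]
The two conditions on the right are the same, because $\Theta(w,r)=\Theta(r,w)$
and $\Theta(w,r^s)=\Theta(w^s,r)=\Theta(r,w^s)$.
\end{proof}

\begin{lemma}\label{L:determined}
If $h,h'\in N$ satisfy $\zeta_w(h)=\zeta_w(h')$ for all $w\in I$, then $h=h'$.
\end{lemma}
\begin{proof}
Let $a\in I$. By Lemma~\ref{L:basic}(c), we may write $ha=kw$ with $w\in I$ and
$k\in C_N(w)$. Then $h=k(wa)$ and $w$ inverts $wa$, so $\zeta_w(h)=k$. Hence
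$\zeta_w(h')=k$ also, that is, $h'=k(wa')$ for some $a'\in I$. It follows that
$h^{-1}h'=aa'$ is inverted by $a$. As $a$ was arbitrary, $h^{-1}h'$ centralizes
$tI=P$. Now apply \eqref{E:CP}.
\end{proof}

\begin{proposition}\label{P:TI}
If $r$ and $s$ are distinct members of $I$, then $C_N(r)\cap C_N(s)=1$.
Equivalently, no nontrivial element of $C$ commutes with a nontrivial element of
$P$.
\end{proposition}
\begin{proof}
Suppose that $1\neq c\in C$ centralizes some $r\in I-\{t\}$. Then $c$ centralizes
$(tr)^{1/2}$, which conjugates $t$ to $r$. Hence $\rho_r(c)=c=\rho_t(c)$, and so
\[
f_{tw}(c)=f_{rw}(c)\qquad\text{for all }w\in I.
\]
Using this together with Lemma~\ref{L:commute}, we obtain for all $s,w\in I$ that
\[
f_{tw}f_{st}(c)=f_{tw}f_{sr}(c)=f_{sr}f_{tw}(c)=f_{sr}f_{rw}(c)=f_{rw}f_{sr}(c).
\]
Fix $s$ and put $g=\rho_s(c)$. We have shown that
$\zeta_w(\zeta_t(g))=\zeta_w(\zeta_r(g))$ for every $w\in I$. By
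Lemma~\ref{L:determined}, $g\circ g^t=g\circ g^r$, and hence $g^t=g^r$. So $tr$
centralizes $\rho_s(c)$ for every $s\in I$, that is, it centralizes the normal
closure of $c$ in $G$. As $tr\neq1$, this contradicts Hypothesis~\ref{H:prime}.
\end{proof}

\begin{lemma}\label{L:lines}
Suppose that $1\neq g\in N$ is inverted by $s\in I$. Then
\begin{enumerate}
\item $C_N(g)$ is abelian and is inverted by $s$, and
\item $g$ is not conjugate to an element of $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) we may take $s=t$. Then $C_N(g)\cap C=1$ by Proposition~\ref{P:TI}, and
Lemma~\ref{L:basic}(d) applies. If (b) fails, then $g$ centralizes some $r\in I$,
and so it centralizes $r^s$ too. By Proposition~\ref{P:TI}, $r^s=r$. Hence
$(rs)^2=1$ and $r=s$. But then $g=g^{-1}$, a contradiction.
\end{proof}

\section{Affine maps}\label{S:affine}

For an odd prime $p$, the kernel of $SL_2(\Z_p)\to SL_2(\Z/p)$ satisfies
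Hypothesis~\ref{H:prime}. So a further assumption is needed to reach a
contradiction.

\begin{hypothesis}\label{H:main}
Hypothesis~\ref{H:prime} holds, and either
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $N$ is periodic, or
\item $N$ is connected of finite Morley rank and $\theta$ is definable.
\end{enumerate}
\end{hypothesis}

We assume Hypothesis~\ref{H:main} in the rest of the paper. For $k\in N$ define
\[
\chi_k\colon P\to C,\qquad \chi_k(x)=\zeta(xk),
\]
and for $x,w\in P$ put $\omega(x,w)=\chi_w(x)=\zeta(xw)$. The equation
$\chi_k(x)=e$ says that $xke^{-1}\in P$, or that $(tx)(ke^{-1})\in I$. Thus
\begin{equation}\label{E:level}
\chi_k(x)=e\iff tx\text{ inverts }ke^{-1}.
\end{equation}
For distinct $x,y\in P$, put $L(x,y)=C_N(x^{-1}y)$. Since $x^{-1}y=(tx)(ty)$,
this group is abelian by Lemma~\ref{L:lines}(a). By \eqref{E:level},
\begin{equation}\label{E:line}
\text{if $\chi_k(x)=\chi_k(y)=e$ and $x\neq y$, then $ke^{-1}\in L(x,y)$.}
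\end{equation}

\begin{lemma}\label{L:omega}
Let $x,w\in P$ and put $e=\omega(x,w)$.
\begin{enumerate}
\item $\omega(w,x)=e^{-1}$, and $\omega(x^d,w^d)=e$ for all $d\in C\gen{t}$.
\item $e=1$ if and only if $x$ and $w$ commute. If $x\neq1$, then
$\omega(x,v)\neq1$ for some $v\in P$.
\item $\omega(x^{te},w)=e^{-1}$.
\item If $e\neq1$, then $x^e$ does not commute with $x$.
\item If $k\in N$ and $1\neq d\in C$, then $\chi_k(x^d)\neq d^{-1}\chi_k(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $wx=(xw)^{-t}$. This gives the first statements of (a) and (b). The rest
of (a) holds because $C\gen{t}$ is abelian, and the rest of (b) is \eqref{E:CP}.

As $e^{-1}xw\in P$, the element $w^{-1}(e^{-1}xw)w^{-1}=w^{-1}e^{-1}x$ lies in $P$.
So does its inverse $x^{-1}ew=e\,x^{te}w$. This is (c).

Suppose that $e\neq1$ and that $x^e$ commutes with $x$. Then $x\neq1$. By
Lemma~\ref{L:lines}(a), $L=C_N(x)$ is an abelian group contained in $P$, and it
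equals $C_N(x^e)$. So $e$ normalizes $L$. By Proposition~\ref{P:TI}, the
endomorphism $y\mapsto y^{-1}eye^{-1}$ of $L$ is injective. It is also surjective:
in case (I) because $L$ is a union of finite $e$-invariant subgroups, and in case
(II) because the endomorphism is definable. Hence $xe=y^{-1}ey$ for some $y\in L$.
On the other hand $\chi_x(w)=e^{-1}$, so $tw$ inverts $xe$ by \eqref{E:level}. This
contradicts Lemma~\ref{L:lines}(b) and proves (d).

Finally, $\chi_k(x^d)=d^{-1}\zeta(xdk)$. So if (e) fails, then $\zeta(xk)$ and
$\zeta(xdk)$ have a common value $b$. The elements $p=b^{-1}xk$ and $p'=b^{-1}xdk$
lie in $P$, and $d^k=p^{-1}p'=(tp)(tp')$ is inverted by $tp$. Again this
contradicts Lemma~\ref{L:lines}(b).
\end{proof}

\begin{lemma}\label{L:separate}
Let $a,a',x\in P$ with $a\neq a'$. If $\omega(a,z)=\omega(a',z)$ for both $z=x$
and $z=x^{-1}$, then $x\in L(a,a')$.
\end{lemma}
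\begin{proof}
Put $e_1=\omega(a,x)$ and $e_2=\omega(a,x^{-1})$. By \eqref{E:line}, the elements
$xe_1^{-1}$ and $x^{-1}e_2^{-1}$ lie in the abelian group $L(a,a')$. Thus
\[
xe_1^{-1}x^{-1}e_2^{-1}=x^{-1}e_2^{-1}xe_1^{-1}.
\]
Multiplying on the left by $x$ and on the right by $e_1e_2$ gives
$x^2x^{-e_1}=x^{e_2}$. So $x^{e_2}x^{e_1}=x^2$ lies in $P$, and $x^{e_1}$ commutes
with $x^{e_2}$ by Lemma~\ref{L:omega}(b). Hence $x^{e_1}$ commutes with $x^2$, and
so with $x$. Equivalently, $x$ commutes with $x^{e_1^{-1}}$. Since
$e_1^{-1}=\omega(x,a)$, Lemma~\ref{L:omega}(d) shows that $e_1=1$. Therefore
$x=xe_1^{-1}\in L(a,a')$.
\end{proof}

\begin{definition}\label{D:affine}
A map $\phi\colon P\to P$ is \emph{affine} if for each $k\in N$ there is $k'\in N$
such that $\chi_k(\phi(x))=\chi_{k'}(x)$ for all $x\in P$. In case (II) we also
require $\phi$ to be definable. An affine map is \emph{linear} if it fixes $1$.
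\end{definition}

A composite of affine maps is affine. Suppose that $\phi$ is linear and that
$k\in P$. Evaluating at $x=1$ gives $\zeta(k')=\zeta(k)=1$, so $k'\in P$. We may
therefore choose a map $\phi^*\colon P\to P$ such that
\begin{equation}\label{E:adjoint}
\omega(\phi(x),w)=\omega(x,\phi^*(w))\qquad\text{for all }x,w\in P.
\end{equation}

\begin{lemma}\label{L:equivariant}
Let $\phi$ be linear, let $x,w\in P$, and suppose that $e=\omega(\phi(x),w)\neq1$.
Then $\phi(x^g)=\phi(x)^g$ for all $g\in\gen{t,e}$.
\end{lemma}
\begin{proof}
We first treat $g=te$. Put $y=\phi(x)$, $a=\phi(x^{te})$ and $a'=y^{te}$, and
suppose that $a\neq a'$. Let $v$ be any element of $P$ with $\omega(y,v)=e$. Then
$\omega(x,\phi^*(v))=e$. Two applications of Lemma~\ref{L:omega}(c) give
\[
\omega(a,v)=\omega(x^{te},\phi^*(v))=e^{-1}=\omega(a',v).
\]
So $ve\in L(a,a')$ by \eqref{E:line}.

Set $\sigma=ye$, and note that $\sigma\neq1$ as $\zeta(\sigma)=e$. By
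Lemma~\ref{L:omega}(a) and \eqref{E:level}, $\omega(y,v)=e$ if and only if $tv$
inverts $\sigma$. Hence $tw$ inverts $\sigma$, and then $tw\sigma$ is another
involution inverting $\sigma$. So we may take both $v=w$ and $v=w\sigma$ above. As
$L(a,a')$ is abelian, $we$ commutes with $(w\sigma e)(we)^{-1}=w\sigma w^{-1}$.
That is, $ew\in C_N(\sigma)$. By Lemma~\ref{L:lines}(a), $tw$ inverts $ew$, so
$(ew)(tw)=et$ is an involution. This forces $e=1$, a contradiction. Hence
$\phi(x^{te})=\phi(x)^{te}$.

Now let $X$ be the set of all $g\in C\gen{t}$ with $\phi(x^g)=\phi(x)^g$. For
$g\in X$, Lemma~\ref{L:omega}(a,c) shows that $\omega(\phi(x^g),\,\cdot\,)$ takes
both of the values $e$ and $e^{-1}$. Applying the first part of the proof to
$x^g$, we see that $gte$ and $gte^{-1}$ lie in $X$. Thus $te$ belongs to the
subgroup $D=\{g\in C\gen{t}\mid Xg=X\}$, and $e^2\in D\cap C$. The group $D\cap C$
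is periodic in case (I) and definable in case (II). In either case it is closed
under square roots. Hence $\gen{t,e}\leq D$, and $D\subseteq X$ because $1\in X$.
\end{proof}

\begin{proposition}\label{P:rigid}
Let $\phi$ and $\psi$ be linear maps. If $\phi(x)=\psi(x)\neq1$ for some $x\in P$,
then $\phi=\psi$.
\end{proposition}
\begin{proof}
Choose $w\in P$ with $e=\omega(\phi(x),w)\neq1$. Then $e=\omega(x,\phi^*(w))$, so
$x$ and $x^e$ do not commute, by Lemma~\ref{L:omega}(d). By
Lemma~\ref{L:equivariant}, $\phi$ and $\psi$ agree at the four elements $x^{\pm1}$
and $x^{\pm e}$.

Let $v\in P$, and put $a=\phi^*(v)$ and $a'=\psi^*(v)$. By \eqref{E:adjoint} and
Lemma~\ref{L:omega}(a), we have $\omega(a,z)=\omega(a',z)$ for each of these four
elements $z$. If $a\neq a'$, then Lemma~\ref{L:separate} places both $x$ and $x^e$
in the abelian group $L(a,a')$, which is impossible. So $\phi^*=\psi^*$.

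It follows that $\omega(\phi(z),v)=\omega(\psi(z),v)$ for all $z,v\in P$. If
$\phi(z)\neq\psi(z)$ for some $z$, then Lemma~\ref{L:separate} places all of $P$ in
the abelian group $L(\phi(z),\psi(z))$. This is contrary to \eqref{E:CP}.
\end{proof}

\section{Translations}\label{S:translations}

We now construct affine maps. For $u,v\in N$ and $d\in C\gen{t}$, define
\[
u*_dv=uv\circ(uv^{-1})^d.
\]
For $k\in N$ we have $(u*_dv)k=uvk\circ(uv^{-1}k^{d^{-1}})^d$. By the last
statement of Lemma~\ref{L:angle}, the outer exponent $d$ may be dropped without
changing the value of $\zeta$. Therefore
\begin{equation}\label{E:transpose}
\zeta\bigl((u*_dv)k\bigr)=\zeta(uk'),\qquad\text{where }k'=vk\circ v^{-1}k^{d^{-1}}.
\end{equation}
The element $k'$ does not depend on $u$. Taking $k=1$ gives
$\zeta(u*_dv)=\zeta(u)$, so $u*_dv\in P$ if and only if $u\in P$. In particular,
\eqref{E:transpose} shows that $x\mapsto x*_dv$ is an affine map of $P$.

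Fix an element $c\neq1$ of $C$, and write $*$ for $*_c$.

\begin{lemma}\label{L:star}
Let $x,y\in P$.
\begin{enumerate}
\item The map $h_y\colon z\mapsto z*y$ is a permutation of $P$, and both $h_y$ and
$h_y^{-1}$ are affine.
\item The map $z\mapsto x*z$ from $P$ to $P$ is affine and injective.
\item $(x*y)^d=x^d*y^d$ for all $d\in C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $v=y$ and $d=c$ in \eqref{E:transpose}. Then
\[
u*y=\bigl(u\circ c^{-1}uy^{-1}cy^{-1}\bigr)y
\qquad\text{and}\qquad
k'=y\bigl(k\circ y^{-2}ckc^{-1}\bigr).
\]
By Lemma~\ref{L:basic}(f), both $u\mapsto u*y$ and $k\mapsto k'$ are permutations
of $N$. Since $u*y\in P$ exactly when $u\in P$, part (a) follows. Part (c) holds
because $C$ is abelian.

Let $z\in P$. The antiautomorphism $g\mapsto g^{-t}$ fixes $x*z$, and it sends
$xz$ to $zx$ and $(xz^{-1})^c$ to $(z^{-1}x)^c=(zx^{-1})^{tc}$. Hence
\[
x*z=z*_{tc}x,
\]
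which is an affine function of $z$.

It remains to prove injectivity. Let $m=x*z$, so that
$mz^{-1}x^{-1}m=c^{-1}xz^{-1}c$. With $g=x^{-1}mc^{-1}$, this equation reads
\[
g^z=m^{-1}c^{-1}x.
\]
Suppose that also $m=x*z'$, where $z'\in P$ and $z'\neq z$. Then $g$ centralizes
$z'z^{-1}=(z't)(zt)$, a nontrivial element inverted by $zt$. By
Lemma~\ref{L:lines}(a), $zt$ inverts $g$. Thus
\[
cm^{-1}x=g^{-1}=(g^z)^t=mc^{-1}x^{-1},
\]
and so $(mc^{-1})^2=x^2$. Hence $mc^{-1}=x$. Applying $\zeta$ gives $c=1$, contrary
to the choice of $c$.
\end{proof}

For $y\in P$, define the \emph{translation} $T_y=h_yh_1^{-1}$. Let $\T$ be the
group of permutations of $P$ generated by the translations, and let $M$ be the
orbit of $1$ under $\T$. By Lemma~\ref{L:star}, every element of $\T$ is affine,
and for fixed $x\in P$ the map
\[
y\mapsto T_y(x)=h_1^{-1}(x)*y
\]
is affine and injective. Also $T_1$ is the identity, and $T_y(x)^d=T_{y^d}(x^d)$
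for $d\in C$.

\begin{proposition}\label{P:module}
The group $\T$ induces an abelian permutation group on $M$.
\end{proposition}
\begin{proof}
Fix $x\in M$ and $z\in P-\{1\}$. Choose $g\in\T$ with $gT_z(x)=1$, and define maps
$\phi,\psi\colon P\to P$ by
\[
\phi(y)=gT_yT_z(x)\qquad\text{and}\qquad\psi(y)=gT_zT_y(x).
\]
Both are affine, and both fix $1$. They agree at $y=z$, and $\phi(z)\neq1$ because
$\phi$ is injective. So $\phi=\psi$ by Proposition~\ref{P:rigid}. Hence
$T_yT_z(x)=T_zT_y(x)$ for all $y\in P$.
\end{proof}

A transitive abelian permutation group is regular. We may therefore make $M$ into
an abelian group by setting
\[
g(1)+v=g(v)\qquad\text{for $g\in\T$ and $v\in M$.}
\]
The zero element is $1\in P$, which we denote by $0$ when using this addition. We
have $M\neq0$, since $y\mapsto T_y(1)$ is injective. The group $C$ fixes $1$ and
normalizes $\T$, so it acts on $M$ by automorphisms. Thus $M$ is a $\Z[C]$-module.
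By Proposition~\ref{P:TI},
\begin{equation}\label{E:injective}
\text{$1-d$ is injective on $M$ whenever $1\neq d\in C$.}
\end{equation}

\begin{proposition}\label{P:notdivisible}
Let $k\in N$ and $y,z\in M$, and suppose that $e=\chi_k(z)\chi_k(y)^{-1}\neq1$.
Then $z-y\notin(1-e)M$.
\end{proposition}
\begin{proof}
Put $d=e^{-1}$. If the statement is false, then $z-y=v^d-v$ for some $v\in M$,
because $(1-e)M=(d-1)M$. Set $o=y-v$, so that $y=o+v$ and $z=o+v^d$. Addition of
$o$ is the restriction to $M$ of an element of $\T$, which is affine. So there is
$k'\in N$ with $\chi_k(o+u)=\chi_{k'}(u)$ for all $u\in M$. Now
\[
\chi_{k'}(v^d)=\chi_k(z)=e\,\chi_k(y)=d^{-1}\chi_{k'}(v),
\]
contrary to Lemma~\ref{L:omega}(e).
\end{proof}

\section{The two cases}\label{S:cases}

We keep the notation of Section~\ref{S:translations}. Choose a nonzero $x\in M$.
By Lemma~\ref{L:omega}(b), there is $w\in P$ with $\omega(x,w)\neq1$. Let $\chi$ be
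the restriction of $\chi_w$ to $M$. Thus
\[
\chi(0)=1\qquad\text{and}\qquad\chi(x)\neq1.
\]

\begin{proposition}\label{P:periodic}
No periodic group satisfies Hypothesis~\ref{H:prime}.
\end{proposition}
\begin{proof}
Suppose that we are in case (I) of Hypothesis~\ref{H:main}. Let $e\in C$ have
order $n>1$, and write $\Phi_j$ for the $j$th cyclotomic polynomial. For each
proper divisor $j$ of $n$, the operator $\Phi_j(e)$ divides $e^j-1$, so it is
injective on $M$ by \eqref{E:injective}. Since $e^n=1$, it follows that $\Phi_n(e)$
annihilates $M$. Therefore $\Phi_n(1)M\subseteq(1-e)M$. Evaluating $\Phi_n(1)$, we
find that
\begin{equation}\label{E:cyclotomic}
\begin{aligned}
(1-e)M&=M &&\text{if $n$ is not a prime power, and}\\
(1-e)M&\supseteq qM &&\text{if $n$ is a power of the prime $q$.}
\end{aligned}
\end{equation}

By Proposition~\ref{P:notdivisible} and \eqref{E:cyclotomic}, the quotient of any
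two distinct values of $\chi$ has prime power order. One of the values is $1$, and
$C$ is abelian. Hence there is a single prime $q$ such that all values of $\chi$
are $q$-elements.

Let $z\in qM$, and put $e=\chi(z)$. If $e\neq1$, then $z\in(1-e)M$ by
\eqref{E:cyclotomic}, and this contradicts Proposition~\ref{P:notdivisible} with
$y=0$. So $\omega(z,w)=1$. By Lemma~\ref{L:omega}(b), $qM$ is therefore contained
in $C_N(w)$, which is abelian by Lemma~\ref{L:lines}(a). But $qM$ is
$C$-invariant, so each of its elements commutes in $N$ with all of its
$C$-conjugates. By Lemma~\ref{L:omega}(b,d), no nontrivial element of $P$ has this
property. Hence $qM=0$.

Finally, $e=\chi(x)$ is a nontrivial $q$-element, say of order $q^j$. On $M$ we
have $(1-e)^{q^j}=1-e^{q^j}=0$. As $M\neq0$, this contradicts \eqref{E:injective}.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\begin{proposition}\label{P:morley}
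No connected group of finite Morley rank satisfies Hypothesis~\ref{H:prime} with
$\theta$ definable.
\end{proposition}
\begin{proof}
Suppose that we are in case (II) of Hypothesis~\ref{H:main}. Multiplication is a
definable bijection $C\times P\to N$, so $P$ has Morley degree $1$. Put
$e=\chi(x)$. The map
\[
y\mapsto T_{y^e}^{-1}T_y(1)=T_y(1)-T_y(1)^e
\]
from $P$ to $P$ is definable, and it is injective by \eqref{E:injective}. Its image
$Y$ is thus a definable subset of $P$ of full rank, and $Y\subseteq(1-e)M$. The set
$x+Y$ is the image of $Y$ under an element of $\T$, which is a definable
permutation of $P$. So $x+Y$ has full rank too. Since $P$ has degree $1$, the sets
$x+Y$ and $Y$ meet. Hence $x\in(1-e)M$, contrary to
Proposition~\ref{P:notdivisible}.
\end{proof}

Together with Lemma~\ref{L:reduction}(b), this proves Theorem~\ref{T:morley}.

\end{document}
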